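\documentclass[11pt,a4paper,oneside]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.65cm]{geometry}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\proofpointer}[1]{\par\nopagebreak\noindent\emph{Proof:} \S\ref{#1}, p.~\pageref{#1}.\par\medskip}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
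\newcommand{\I}{\mathrm i}
\newcommand{\E}{\mathrm e}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\dvol}{d_{\mathrm{vol}}}
\newcommand{\Ccell}{C_{\mathrm{cell}}}
\newcommand{\Dcell}{D_{\mathrm{cell}}}
\newcommand{\su}[1]{\underline{#1}}

\title{A short proof of lossless propagation bounds\\ for long-range interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Teufel recently proved that an interaction evolved under long-range fermionic dynamics can be represented with norms that grow polynomially in time, without any loss in the spatial decay exponent.
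We give a short, self-contained proof of this theorem, with the same formula for the representatives and the same exponents.

In each of many short time steps, we factor the evolution into the evolution inside a neighborhood of the current support and a forward--backward echo.
In the Dyson series of the echo, all clusters of Hamiltonian terms cancel except those that cross the neighborhood.
A standard tree estimate then sums the remaining clusters.
The proof uses no Lieb--Robinson bound, no estimate for commutators in separated cells, and no splitting of the Hamiltonian by range.

For a different choice of representatives, the argument gives the same bounds without cell partitions and for every positive rate in the exponential support-size weight.
\end{abstract}

\tableofcontents

\section{Introduction}

Perturbation theory for extended quantum systems requires control of time-evolved sums of local terms.
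Each evolved term has to be decomposed into local pieces again, and the quality of the resulting bounds depends on how this is done.
The usual decomposition along growing neighborhoods, as in Nachtergaele--Sims--Young \cite{NSY19}, rests on Lieb--Robinson bounds \cite{LR72}.
For polynomial decay, the estimates obtained in this way require the Hamiltonian to decay faster than the interaction that it evolves; see Teufel--Wessel \cite{TW26}.

Teufel \cite{Teufel26} removed this requirement for interactions with exponential decay in the number of sites.
Let \(\Gamma\) be a metric space with volume growth of order \(\dvol\).
For an interaction \(\Xi\) on \(\Gamma\), put
\begin{equation}
\begin{aligned}
 \|\Xi\|^{\#}_{p;\kappa}&:=\sup_{x\in\Gamma}\sum_{X\ni x}\E^{\kappa|X|}(1+\diam X)^p\|\Xi(X)\|,\\
 \|\Xi\|^{\pol}_{p;k}&:=\sup_{x\in\Gamma}\sum_{X\ni x}|X|^k(1+\diam X)^p\|\Xi(X)\|.
\end{aligned}
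\label{eq:norms}
\end{equation}
Suppose that \(\Gamma\) has suitable partitions into cells and that \(\sup_u\|\Phi_u\|^{\#}_{a;\kappa_0}<\infty\), with \(a>\dvol\) and \(\kappa_0\) large.
By \cite[Theorem~2.6]{Teufel26}, the evolution of an interaction \(\Psi\) under \(\Phi\) then has a representative \(\cT^\Phi_{s,t}\Psi\) with
\[
 \|\cT^\Phi_{s,t}\Psi\|^{\#}_{p;\rho(s,t)}
 \le C_p(1+|t-s|)^{(1+\gamma)(\dvol+p)}\|\Psi\|^{\#}_{p;\kappa_0},
 \qquad 0\le p\le a,
\]
where \(\gamma=(\dvol+1)/(a-\dvol)\) and \(\rho(s,t)=c_*(1+|t-s|)^{-(1+\gamma)\dvol}\).
The endpoint \(p=a\) is included, and the threshold \(a>\dvol\) cannot be lowered \cite[Proposition~B.1]{Teufel26}.

The proof in \cite[Sections~3--4]{Teufel26}, which is the only one we know of, splits the Hamiltonian by range.
For the finite-range part it follows McDonough--Yin--Lucas--Zhang \cite{MYLZ25}.
It derives a bound on nested commutators in separated cells from a Lieb--Robinson bound, and converts this into a bound on inclusion--exclusion coefficients by means of auxiliary qubits.
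The long-range part is evolved with the finite-range dynamics and generates a second evolution, which is controlled by a coupled recursion for two cell norms.

We replace these steps by one cancellation, Lemma~\ref{lem:step}, and one standard counting estimate, Lemma~\ref{lem:tree}.
Let \(A\) be supported in \(X\), let \(\Lambda\) be the \(R\)-neighborhood of \(X\), and let \(\tau^\Lambda\) be the dynamics restricted to \(\Lambda\).
Write
\[
 \tau_{s,t}(A)=\tau^\Lambda_{s,t}\bigl(\cE(A)\bigr),
 \qquad \cE:=\tau^\Lambda_{t,s}\circ\tau_{s,t}.
\]
The outer map is an isometry that adds only sites of \(\Lambda\) to a support, so we leave it unexpanded.
We expand the echo \(\cE\) in connected clusters of Hamiltonian terms.
A cluster that misses \(X\) does not act on \(A\).
A cluster inside \(\Lambda\) cancels, because there the backward evolution undoes the forward one.
Every remaining cluster has diameter greater than \(R\).
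For short times, such clusters have total weight \(O(R^{-a})\) per site.

We repeat this over \(N\) short time steps.
The neighborhoods grow to radius \(\ell=NR\), and in each step any of their sites can start a new cluster.
The expansion therefore converges if
\[
 N\,(NR)^{\dvol}R^{-a}
\]
is small.
This holds when \(R\) is a large multiple of \(N^\gamma\), which accounts for both the threshold and the exponents.
The diameter weight does not affect this condition, even at \(p=a\).
Indeed, a cluster of diameter \(D>R\) multiplies that weight by at most \((3D/R)^a\), and the Hamiltonian norm absorbs \(D^a\).

Several ingredients come from earlier work.
Kuwahara \cite{Kuwahara16} and Kuwahara--Saito \cite{KS21} connect short-time approximations to reach long times.
The latter use growing neighborhoods to obtain a simple proof of polynomial light cones.
They estimate and discard the error in each step, whereas we expand it and continue to evolve it.
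Factorizations into forward and backward evolutions on subregions appear in Osborne \cite{Osborne06}, Bachmann--Bluhm \cite{BB17}, and Haah--Hastings--Kothari--Low \cite{HHKL18}.
Grouping a series by the set of terms that occur, with the resulting product bound, is familiar from the high-temperature expansions of Neto\v{c}n\'y--Redig \cite{NR04} and Mann--Helmuth \cite{MH21}.
Bergamaschi \cite{Bergamaschi26} applies this bound to evolved observables, and Wild--Alhambra \cite{WA23} give short-time cluster expansions for observables and Loschmidt echoes.
Lemma~\ref{lem:tree} is the usual tree estimate under the condition of Koteck\'y--Preiss \cite{KP86}; see also Poghosyan--Ueltschi \cite{PU09}.

A direct expansion of \(\tau_{s,t}\) controls exponential support-size norms on a bounded time interval, as in Abanin--De~Roeck--Ho--Huveneers \cite{ADHH17} and Szczepanek \cite{Szczepanek26}.
Szczepanek points out that iterating this estimate does not lengthen the interval.
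Our contribution is the observation that the expansion of the echo can be iterated, and that this suffices for the lossless bounds.

\subsection*{Further consequences}

Cells enter our argument only at the end, to match the representatives of \cite{Teufel26}.
Using the terms of the expansion themselves as representatives, we obtain the same estimates from volume growth alone and for every \(\kappa_0>0\) (Theorem~\ref{thm:no-cells}).
The expansion also gives convergence of the finite-volume dynamics, and it covers odd observables without auxiliary fermions.

Section~\ref{sec:results} fixes notation and states the two theorems.
Section~\ref{sec:expansion} derives the expansion, and Section~\ref{sec:propagation} sums it and proves Teufel's theorem.
Section~\ref{sec:extensions} removes the cells.
None of the results cited above is assumed in the proofs.

\section{Setting and main results}
\label{sec:results}

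\subsection{Setting and assumptions}

We use the framework of \cite{Teufel26}.
Throughout, \((\Gamma,d)\) is a countable metric space, and there are \(\dvol>0\) and \(C_\Gamma\ge1\) such that
\begin{equation}
 |\{y\in\Gamma\mid d(x,y)\le R\}|\le C_\Gamma(1+R)^{\dvol},
 \qquad x\in\Gamma,\ R\ge0.
 \label{eq:volume}
\end{equation}
A \emph{support} is a nonempty finite subset \(X\) of \(\Gamma\).
Its neighborhoods \(X^{(R)}:=\{y\mid\dist(y,X)\le R\}\) are again finite.

Each site \(x\) carries a finite number \(r_x\ge1\) of fermionic modes, with no uniform bound required.
We denote by \(\A\) the CAR algebra over \(\bigoplus_x\C^{r_x}\), by \(\A_X\) the subalgebra generated by the modes in \(X\), and by \(\A_X^+\) the even elements of \(\A_X\).
Locality enters only through
\begin{equation}
 [B,A]=0\qquad\text{for }B\in\A_Z^+,\ A\in\A_X,\ Z\cap X=\varnothing.
 \label{eq:commute}
\end{equation}

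An \emph{interaction} assigns an operator \(\Xi(X)\in\A_X^+\) to each support \(X\); its norms are given by \eqref{eq:norms}.
A \emph{Hamiltonian path} on an interval \(I\subseteq\R\) is a family \((\Phi_u)_{u\in I}\) of interactions such that every term \(\Phi_u(Z)\) is self-adjoint and norm-continuous in \(u\).
For finite \(\Omega\subseteq\Gamma\), the dynamics in \(\Omega\) are \(\tau^\Omega_{s,t}(A):=W(t,s)^*AW(t,s)\), \(A\in\A\), where
\begin{equation}
 \I\,\partial_tW(t,s)=\sum_{Z\subseteq\Omega}\Phi_t(Z)\,W(t,s),\qquad W(s,s)=\1.
 \label{eq:propagator}
\end{equation}
They satisfy \(\tau^\Omega_{s,u}\circ\tau^\Omega_{u,t}=\tau^\Omega_{s,t}\).
The infinite-volume dynamics are the norm limits
\(\tau^\Phi_{s,t}(A):=\lim_{\Omega\nearrow\Gamma}\tau^\Omega_{s,t}(A)\)
along the finite subsets of \(\Gamma\).
Their existence under our hypotheses is shown in \eqref{eq:limit}.

\begin{hypothesis}[Cell partitions {\cite[Hypothesis~2.1]{Teufel26}}]
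\label{hyp:cells}
For some \(\Ccell\ge1\) and \(\Dcell\in\N_0\), the following holds at each scale \(\ell\ge1\).
The space \(\Gamma\) has a partition \((Q_b)_{b\in\cB_\ell}\) into supports, called cells, of diameter at most \(\Ccell\ell\), and each cell is within distance \(\ell\) of at most \(\Dcell\) other cells.
\end{hypothesis}

\subsection{Lossless evolution of interactions}

The following representatives are those of \cite[Definition~2.5]{Teufel26}, which extend a construction in \cite{MYLZ25}.

\begin{definition}[Representatives on cells]
\label{def:representatives}
For each horizon \(T_n:=2^n\), \(n\in\N_0\), fix a scale \(\ell(T_n)\ge1\) and a partition at that scale.
For one such horizon \(T\), let \(S_0(X)\) be the set of indices of the cells meeting \(X\), and let \(Q(S):=\bigcup_{b\in S}Q_b\).
For \(A\in\A_X\) and finite \(S\supseteq S_0(X)\), put
\begin{equation}
 (\cT^{\Phi,T}_{s,t;X}A)(Q(S)):=\sum_{S_0(X)\subseteq U\subseteq S}(-1)^{|S\setminus U|}\,\tau^{Q(U)}_{s,t}(A).
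 \label{eq:mobius}
\end{equation}
The coefficient at any other support is zero.

Let \(\chi:\R\to[0,1]\) be smooth, even, nonincreasing on \([0,\infty)\), equal to one on \([-\frac12,\frac12]\), and zero outside \((-1,1)\).
The functions \(\chi_0:=\chi\) and \(\chi_n(u):=\chi(2^{-n}u)-\chi(2^{1-n}u)\), \(n\ge1\), form a nonnegative, locally finite partition of unity.
Set
\begin{equation}
\begin{aligned}
 (\cT^\Phi_{s,t;X}A)(Y)&:=\sum_{n\ge0}\chi_n(t-s)\,(\cT^{\Phi,T_n}_{s,t;X}A)(Y),\\
 (\cT^\Phi_{s,t}\Psi)(Y)&:=\sum_{\varnothing\ne X\subseteq Y}(\cT^\Phi_{s,t;X}\Psi(X))(Y).
\end{aligned}
\label{eq:glue}
\end{equation}
\end{definition}

\begin{theorem}[Lossless propagation; Teufel {\cite[Theorem~2.6]{Teufel26}}]
\label{thm:main}
Assume \eqref{eq:volume} and Hypothesis~\ref{hyp:cells}, and let \(\kappa_0:=6(\Dcell+1)\).
Given \(a>\dvol\) and \(0\le L<\infty\), there are scales \(\ell(T_n)\) and constants \(c_*>0\) and \(C_p>0\), \(0\le p\le a\), for which the assertions below hold.
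Apart from their indices, they depend only on \(a,L,\dvol,C_\Gamma,\Ccell,\Dcell\).
Write
\[
 \gamma:=\frac{\dvol+1}{a-\dvol},\qquad
 m_{p,k}:=(1+\gamma)\bigl((k+1)\dvol+p\bigr),\qquad
 \rho(s,t):=\frac{c_*}{(1+|t-s|)^{(1+\gamma)\dvol}},
\]
and let \(C_{p,0}:=C_p\) and \(C_{p,k}:=C_p\max\{1,(k/(\E c_*))^k\}\) for \(k>0\).

Let the multiplicities \(r_x\) and the interval \(I\) be arbitrary, and let \(\Phi\) be a Hamiltonian path with \(\sup_{u\in I}\|\Phi_u\|^{\#}_{a;\kappa_0}\le L\).
Let \(s,t\in I\), \(0\le p\le a\), and \(k\ge0\).
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item \emph{Local observables.}
The map \(A\mapsto(\cT^\Phi_{s,t;X}A)(Y)\) from \(\A_X\) to \(\A_Y\) is complex-linear, commutes with adjoints and parity, and vanishes unless \(X\subseteq Y\).
Its values are norm-continuous in \((s,t)\).
For \(A\in\A_X\),
\begin{equation}
 \tau^\Phi_{s,t}(A)=\sum_{Y\supseteq X}(\cT^\Phi_{s,t;X}A)(Y).
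 \label{eq:representation}
\end{equation}
This series converges absolutely, and
\begin{multline}
 \sum_{Y\supseteq X}\E^{\rho(s,t)|Y|}(1+\diam Y)^p\,\|(\cT^\Phi_{s,t;X}A)(Y)\|\\
 \le C_p(1+|t-s|)^{(1+\gamma)p}\,\E^{\kappa_0|X|}(1+\diam X)^p\|A\|.
 \label{eq:total}
\end{multline}

\item \emph{Interaction norms.}
The map \(\cT^\Phi_{s,t}\) sends interactions to interactions, is complex-linear, and commutes with adjoints.
If \(\|\Psi\|^{\#}_{p;\kappa_0}<\infty\), then
\begin{multline}
 \sup_{x\in\Gamma}\sum_{Y\ni x}\E^{\rho(s,t)|Y|}(1+\diam Y)^p\sum_{\varnothing\ne X\subseteq Y}\|(\cT^\Phi_{s,t;X}\Psi(X))(Y)\|\\
 \le C_p(1+|t-s|)^{m_{p,0}}\|\Psi\|^{\#}_{p;\kappa_0}
 \label{eq:exponential}
\end{multline}
and
\begin{multline}
 \sup_{x\in\Gamma}\sum_{Y\ni x}|Y|^k(1+\diam Y)^p\sum_{\varnothing\ne X\subseteq Y}\|(\cT^\Phi_{s,t;X}\Psi(X))(Y)\|\\
 \le C_{p,k}(1+|t-s|)^{m_{p,k}}\|\Psi\|^{\#}_{p;\kappa_0}.
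 \label{eq:polynomial}
\end{multline}
The two left-hand sides dominate \(\|\cT^\Phi_{s,t}\Psi\|^{\#}_{p;\rho(s,t)}\) and \(\|\cT^\Phi_{s,t}\Psi\|^{\pol}_{p;k}\), respectively.

\item \emph{Derivations and total operators.}
If \(\|\Psi\|^{\#}_{0;\kappa_0}<\infty\) and \(B\) is a local observable, then
\[
 \sum_Y[(\cT^\Phi_{s,t}\Psi)(Y),B]=\sum_X[\tau^\Phi_{s,t}(\Psi(X)),B].
\]
If \(\sum_X\E^{\kappa_0|X|}\|\Psi(X)\|<\infty\), then
\[
 \sum_Y(\cT^\Phi_{s,t}\Psi)(Y)=\sum_X\tau^\Phi_{s,t}(\Psi(X)).
\]
All four series converge absolutely in norm.
\end{enumerate}
Deleting terms of \(\Phi\) or \(\Psi\), for instance by restriction to a finite region, leaves the constants unchanged.
\end{theorem}
\proofpointer{subsec:main-proof}

The statement in \cite{Teufel26} asserts the existence of some \(\kappa_0(\Dcell)\), and its proof produces a larger value than ours.
Since the norms increase with \(\kappa_0\), Theorem~\ref{thm:main} holds for that value as well.
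The bound \eqref{eq:total} and the case of odd \(A\) appear in \cite{Teufel26} as supplements to the main theorem.

\begin{theorem}[Propagation without cells]
\label{thm:no-cells}
Assume only \eqref{eq:volume}, and let \(\kappa_0>0\), \(a>\dvol\), and \(0\le L<\infty\) be arbitrary.
If the coefficients \eqref{eq:mobius} are replaced by \eqref{eq:no-cell-coefficients} below, then the maps \eqref{eq:glue} satisfy all conclusions of Theorem~\ref{thm:main}.
The exponents are the same, and the constants depend only on \(a,L,\kappa_0,\dvol,C_\Gamma\) and their indices.
\end{theorem}
\proofpointer{sec:extensions}

\section{A polymer expansion for finite-volume dynamics}
\label{sec:expansion}

The identities in this section are exact and hold for every Hamiltonian path \(\Phi\), with no bound on its interaction norms.

\subsection{A single time step}

For a finite set \(\omega\) of supports, write \(\su\omega:=\bigcup_{Z\in\omega}Z\).
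The \emph{components} of \(\omega\) are the connected components of the graph on \(\omega\) in which intersecting supports are joined.
Given supports \(X\subseteq\Lambda\), we call \(\omega\) \emph{crossing for \((X,\Lambda)\)} if, for each component \(\pi\) of \(\omega\), the set \(\su\pi\) meets both \(X\) and \(\Gamma\setminus\Lambda\).
The empty set is crossing.
See Figure~\ref{fig:crossing}.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[font=\small,line cap=round,line join=round]
 \filldraw[fill=blue!7,draw=black!50,dashed] (0,0) ellipse (3 and 1.6);
 \filldraw[fill=blue!25,draw=black!60] (0,0) ellipse (1.3 and .5);
 \node at (0,0) {$X$};
 \node at (0,-1.15) {$\Lambda$};
 \draw[black!55,thick] (-.8,.15) -- (-1.4,.7) -- (-.7,1.1) -- (.1,1);
 \draw[black!55,thick] (-2,-.5) -- (-2.7,-.25) -- (-3.4,-.7) -- (-4,-.3);
 \foreach \x/\y in {-.8/.15,-1.4/.7,-.7/1.1,.1/1,-2/-.5,-2.7/-.25,-3.4/-.7,-4/-.3}
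  \fill[black!55] (\x,\y) circle (1.7pt);
 \draw[red!75!black,very thick] (.9,0) -- (1.7,.4) -- (2.3,-.1) -- (3.8,.4) -- (4.4,0);
 \foreach \x/\y in {.9/0,1.7/.4,2.3/-.1,3.8/.4,4.4/0}
  \fill[red!75!black] (\x,\y) circle (1.9pt);
 \node at (.55,1) {(a)};
 \node at (-4,.1) {(b)};
 \node at (4.4,.5) {(c)};
\end{tikzpicture}
\caption{Three components, drawn for two-site terms.
A component inside \(\Lambda\) (a) or disjoint from \(X\) (b) makes the corresponding term of the echo vanish on \(\A_X\).
Only components of type (c) occur in Lemma~\ref{lem:step}.}
\label{fig:crossing}
\end{figure}

\begin{lemma}
\label{lem:step}
Let \(X\subseteq\Lambda\) be supports, let \(s,t\in I\), and let \(J\) be the interval between \(s\) and \(t\).
Put
\begin{equation}
 g(Z):=\exp\Bigl(4\int_J\|\Phi_u(Z)\|\,\dd u\Bigr)-1.
 \label{eq:g}
\end{equation}
There are linear maps \(\Delta_\omega:\A_X\to\A_{X\cup\su\omega}\) with \(\|\Delta_\omega\|\le\prod_{Z\in\omega}g(Z)\) such that, for all finite \(\Omega\subseteq\Gamma\) and all \(A\in\A_X\),
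\begin{equation}
 \tau^\Omega_{s,t}(A)=\sum_{\substack{\omega\text{ crossing for }(X,\Lambda)\\ \su\omega\subseteq\Omega}}
 \tau^{\Omega\cap\Lambda}_{s,t}\bigl(\Delta_\omega(A)\bigr).
 \label{eq:step}
\end{equation}
\end{lemma}

\begin{proof}
For a finite set \(\eta\) of supports, let \(\tau^\eta\) be the dynamics defined by \eqref{eq:propagator} with the sum taken over \(Z\in\eta\).
Put \(\eta_\Lambda:=\{Z\in\eta\mid Z\subseteq\Lambda\}\), and define maps on \(\A\) by
\begin{equation}
 \cE^\eta:=\tau^{\eta_\Lambda}_{t,s}\circ\tau^\eta_{s,t},
 \qquad
 \Delta_\omega:=\sum_{\eta\subseteq\omega}(-1)^{|\omega\setminus\eta|}\,\cE^\eta.
 \label{eq:echo}
\end{equation}
The echo \(\cE^\eta\) is conjugation by a unitary in \(\A^+_{\su\eta}\), so \(\Delta_\omega\) maps \(\A_X\) into \(\A_{X\cup\su\omega}\).
M\"obius inversion gives \(\cE^\eta=\sum_{\omega\subseteq\eta}\Delta_\omega\).
If \(\eta\) consists of all supports in \(\Omega\), then \(\cE^\eta=\tau^{\Omega\cap\Lambda}_{t,s}\circ\tau^\Omega_{s,t}\).
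This proves \eqref{eq:step} with the sum extended over all \(\omega\) with \(\su\omega\subseteq\Omega\).

\step{Vanishing terms.}
Suppose that \(\omega\) is not crossing, and choose a component \(\pi\) with \(\su\pi\subseteq\Lambda\) or \(\su\pi\cap X=\varnothing\).
Then \(\cE^\eta(A)=A\) for every \(\eta\subseteq\pi\).
In the first case this holds because \(\eta_\Lambda=\eta\), and in the second case by \eqref{eq:commute}.
Since \(\pi\) is nonempty,
\[
 \Delta_\pi(A)=\sum_{\eta\subseteq\pi}(-1)^{|\pi\setminus\eta|}A=0.
\]
By \eqref{eq:commute}, the Hamiltonian terms indexed by \(\pi\) commute with those indexed by \(\omega\setminus\pi\), at all pairs of times.
The propagators therefore factor, and \(\cE^{\eta'\cup\eta}=\cE^{\eta'}\circ\cE^\eta\) for \(\eta'\subseteq\omega\setminus\pi\) and \(\eta\subseteq\pi\).
Hence \(\Delta_\omega(A)=\Delta_{\omega\setminus\pi}(\Delta_\pi(A))=0\).

\step{Norm bound.}
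With \(\cL_{u,Z}:=\I[\Phi_u(Z),\,\cdot\,]\), the Dyson series reads
\[
 \tau^\eta_{s,t}=\id+\sum_{n\ge1}\ \sum_{Z_1,\ldots,Z_n\in\eta}
 \int_s^t\dd u_n\int_s^{u_n}\dd u_{n-1}\cdots\int_s^{u_2}\dd u_1\;
 \cL_{u_1,Z_1}\cdots\cL_{u_n,Z_n}.
\]
It converges absolutely for either order of \(s,t\), since \(\eta\) is finite.
Inserting it for both factors writes \(\cE^\eta\) as a sum over pairs of words in the alphabet \(\eta\), where the first word uses only letters \(Z\subseteq\Lambda\).
The term belonging to a given pair does not depend on \(\eta\).
If \(\zeta\subseteq\omega\) is the set of letters occurring in the pair, its coefficient in \(\Delta_\omega\) is
\begin{equation}
 \sum_{\zeta\subseteq\eta\subseteq\omega}(-1)^{|\omega\setminus\eta|}=\1_{\{\zeta=\omega\}}.
 \label{eq:letters}
\end{equation}
Thus \(\Delta_\omega\) is the sum over the pairs that use every letter of \(\omega\).

To bound this sum, replace \(\cL_{u,Z}\) by the number \(2\|\Phi_u(Z)\|\), orient all integrals positively, and drop the restriction on the first word.
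The same changes turn the series for \(\cE^\eta\) into a product of two scalar exponential series, with value \(\prod_{Z\in\eta}(1+g(Z))\).
Applying \eqref{eq:letters} to this scalar series, we obtain
\[
 \|\Delta_\omega\|\le\sum_{\eta\subseteq\omega}(-1)^{|\omega\setminus\eta|}\prod_{Z\in\eta}(1+g(Z))=\prod_{Z\in\omega}g(Z).\qedhere
\]
\end{proof}

\subsection{Iteration over time steps}
\label{subsec:iteration}

Let \(h\) be a finite set of objects \(P\), each of which has a support \(\su P\), and let \(\lambda\ge0\).
We say that \(h\) is \emph{\(\lambda\)-attached} to a support \(X\) if the following graph is connected.
Its vertices are the elements of \(h\) and one further vertex with support \(X\).
Two vertices are joined if their supports have distance at most \(\lambda\).
Put \(X_h:=X\cup\bigcup_{P\in h}\su P\).
Any two vertices of a connected graph are linked by a simple path, here with at most \(|h|\) edges, so
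\begin{equation}
 \diam X_h\le\diam X+\sum_{P\in h}(\lambda+\diam\su P)
 \qquad\text{if \(h\) is \(\lambda\)-attached to \(X\).}
 \label{eq:diameter}
\end{equation}

Fix \(s,t\in I\), an integer \(N\ge1\), and \(R\ge1\).
Set \(\ell:=NR\) and \(t_j:=t+j(s-t)/N\) for \(0\le j\le N\).
Let \(J_j\) be the interval between \(t_j\) and \(t_{j-1}\), and define \(g_j\) by \eqref{eq:g} with \(J=J_j\).
A \emph{polymer} is a pair \(P=(j,\pi)\), where \(1\le j\le N\) and \(\pi\) is a nonempty, finite, connected set of supports with \(\diam\su\pi>R\).
Its support and weight are
\[
 \su P:=\su\pi,\qquad g(P):=\prod_{Z\in\pi}g_j(Z).
\]
Let \(\cH(X)\) be the collection of finite sets of polymers that are \(\ell\)-attached to \(X\), including the empty set.
For \(h\in\cH(X)\), put \(g(h):=\prod_{P\in h}g(P)\), and write \(X_h^{(\ell)}\) for the \(\ell\)-neighborhood of \(X_h\).

\begin{proposition}
\label{prop:expansion}
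For each support \(X\), each \(h\in\cH(X)\), and each finite \(\Omega\subseteq\Gamma\), there is a linear map \(\cR^\Omega_{X,h}:\A_X\to\A_{X_h^{(\ell)}}\) such that
\begin{equation}
 \tau^\Omega_{s,t}(A)=\sum_{h\in\cH(X)}\cR^\Omega_{X,h}(A)\quad(A\in\A_X),
 \qquad \|\cR^\Omega_{X,h}\|\le g(h).
 \label{eq:expansion}
\end{equation}
The sum has finitely many nonzero terms, and \(\cR^\Omega_{X,h}\) depends on \(\Omega\) only through \(\Omega\cap X_h^{(\ell)}\).
\end{proposition}

\begin{proof}
Write \(\tau^\Omega_{s,t}=\tau^\Omega_{t_N,t_{N-1}}\circ\cdots\circ\tau^\Omega_{t_1,t_0}\).
We apply Lemma~\ref{lem:step} to one factor after another, always taking for \(\Lambda\) the \(R\)-neighborhood of the current support.
This expresses \(\tau^\Omega_{s,t}(A)\) as the sum of \((E_N\circ\cdots\circ E_1)(A)\) over all sequences \((\omega_1,\ldots,\omega_N)\) in which \(\omega_j\) is crossing for \((F_{j-1},\Lambda_j)\).
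Here
\[
 F_0:=X,\qquad \Lambda_j:=F_{j-1}^{(R)},\qquad F_j:=\Lambda_j\cup\su{\omega_j},\qquad
 E_j:=\1_{\{\su{\omega_j}\subseteq\Omega\}}\,\tau^{\Omega\cap\Lambda_j}_{t_j,t_{j-1}}\circ\Delta_{\omega_j},
\]
and \(\Delta_{\omega_j}\) is formed with \(\Lambda_j\) and the times \((t_j,t_{j-1})\).
Only finitely many sequences have all \(\su{\omega_j}\subseteq\Omega\).
The map \(E_j\) sends \(\A_{F_{j-1}}\) into \(\A_{F_j}\), has norm at most \(\prod_{Z\in\omega_j}g_j(Z)\), and depends on \(\Omega\) only through \(\Omega\cap F_j\).
By induction,
\begin{equation}
 F_j\subseteq\bigl(X\cup\su{\omega_1}\cup\cdots\cup\su{\omega_j}\bigr)^{(jR)}.
 \label{eq:growth}
\end{equation}

Given a sequence, let \(h\) consist of the pairs \((j,\pi)\) with \(\pi\) a component of \(\omega_j\).
For such a pair, \(\su\pi\) contains a site of \(F_{j-1}\) and a site outside \(F_{j-1}^{(R)}\), so \((j,\pi)\) is a polymer.
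By \eqref{eq:growth}, it lies within distance \(\ell\) of \(X\) or of a polymer in \(h\) with smaller index.
Hence \(h\in\cH(X)\), and \eqref{eq:growth} also gives \(F_j\subseteq X_h^{(\ell)}\) for all \(j\).
The set \(h\) determines the sequence.
We may therefore define \(\cR^\Omega_{X,h}:=E_N\circ\cdots\circ E_1\) if \(h\) arises from a sequence, and \(\cR^\Omega_{X,h}:=0\) otherwise.
\end{proof}

\section{Long-range propagation}
\label{sec:propagation}

We first sum the scalar weights \(g(h)\), using only volume growth.
We then insert the expansion into \eqref{eq:mobius} and combine the time horizons.

\subsection{Weighted sums over polymers}

The following tree estimate is standard \cite{KP86,PU09}; we include its proof.

\begin{lemma}
\label{lem:tree}
Let \(\cP\) be a countable set of objects \(P\) with supports \(\su P\) and weights \(z(P)\ge0\).
Suppose that \(\lambda\ge0\) and \(\theta>0\) satisfy
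\[
 \sup_{x\in\Gamma}\ \sum_{P:\,\dist(x,\su P)\le\lambda}\E^{\theta|\su P|}z(P)\le\theta.
\]
Then, for every support \(X\),
\[
 \sum_{\substack{h\subseteq\cP\text{ finite}\\ \lambda\text{-attached to }X}}\ \prod_{P\in h}z(P)\le\E^{\theta|X|}.
\]
\end{lemma}

\begin{proof}
Let \(\Sigma_n(X)\) be the part of the sum with \(|h|\le n\).
We prove \(\Sigma_n(X)\le\E^{\theta|X|}\) for all \(X\) by induction, starting from \(\Sigma_0(X)=1\).
For each \(h\) counted in \(\Sigma_n(X)\), choose a spanning tree of its graph, rooted at the vertex for \(X\).
Every child \(P\) of the root has \(\dist(X,\su P)\le\lambda\).
Its descendants form a set of at most \(n-1\) objects that is \(\lambda\)-attached to \(\su P\).
Since \(h\) is the disjoint union of the children and these sets,
\begin{align*}
 \Sigma_n(X)&\le\prod_{P:\,\dist(X,\su P)\le\lambda}\bigl(1+z(P)\Sigma_{n-1}(\su P)\bigr)\\
 &\le\exp\Bigl(\sum_{x\in X}\ \sum_{P:\,\dist(x,\su P)\le\lambda}z(P)\E^{\theta|\su P|}\Bigr)\le\E^{\theta|X|}.\qedhere
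\end{align*}
\end{proof}

Fix \(a>\dvol\), \(L\ge0\), and two parameters \(\theta>0\) and \(\beta\ge1\).
Define
\[
 K:=2\E^\theta/\theta,\qquad R_*:=\bigl(3^aK\,C_\Gamma(2\beta)^{\dvol}\bigr)^{1/(a-\dvol)}.
\]
Both numbers are at least one.
For a horizon \(T\ge1\), choose
\begin{equation}
 N:=\lfloor 8LT/\theta\rfloor+1,\qquad R:=R_*N^\gamma,\qquad \ell=\ell(T):=NR,\qquad V=V(T):=C_\Gamma(2\beta\ell)^{\dvol}.
 \label{eq:scales}
\end{equation}
By \eqref{eq:volume}, a ball of radius \(\beta\ell\) has at most \(V\) sites.
Because \(\gamma(a-\dvol)=\dvol+1\),
\begin{equation}
 VN(3/R)^a=3^aC_\Gamma(2\beta)^{\dvol}N^{\dvol+1}R^{\dvol-a}=1/K.
 \label{eq:balance}
\end{equation}

\begin{proposition}
\label{prop:sums}
Let \(\Phi\) be a Hamiltonian path with \(\sup_{u\in I}\|\Phi_u\|^{\#}_{a;3\theta}\le L\).
Let \(s,t\in I\) with \(|t-s|\le T\), and let \(0\le p\le a\).
Form the polymers of Subsection~\ref{subsec:iteration} with the scales \eqref{eq:scales}, and put
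\[
 M_p(X,h):=\E^{\theta|X_h|}(\ell+\diam X_h)^p\,g(h),\qquad h\in\cH(X).
\]
Then, for every support \(X\),
\begin{equation}
 \sum_{h\in\cH(X)}M_p(X,h)\le\ell^p\,\E^{2\theta|X|}(1+\diam X)^p.
 \label{eq:sum-total}
\end{equation}
For every interaction \(\Psi\) and every \(x\in\Gamma\),
\begin{equation}
 \sum_X\|\Psi(X)\|\sum_{\substack{h\in\cH(X)\\ \dist(x,X_h)\le\beta\ell}}M_p(X,h)\le K\,\ell^p\,V\,\|\Psi\|^{\#}_{p;2\theta}.
 \label{eq:sum-site}
\end{equation}
\end{proposition}

\begin{proof}
We bound \(M_p(X,h)\) by a product over polymers and then apply Lemma~\ref{lem:tree} three times.

\step{Factorization of the weight.}
A polymer has \(\diam\su P>R\), and \(\ell\ge R\ge1\).
Hence \eqref{eq:diameter} gives
\[
 \ell+\diam X_h\le\ell\,(1+\diam X)\prod_{P\in h}\Bigl(2+\frac{\diam\su P}{\ell}\Bigr)
 \le\ell\,(1+\diam X)\prod_{P\in h}\frac{3\diam\su P}{R}.
\]
The factors in the last product exceed one, and \(p\le a\).
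Therefore
\begin{equation}
 M_p(X,h)\le\ell^p\,\E^{\theta|X|}(1+\diam X)^p\prod_{P\in h}z(P),
 \qquad z(P):=\E^{\theta|\su P|}\Bigl(\frac{3\diam\su P}{R}\Bigr)^a g(P).
 \label{eq:factorized}
\end{equation}

\step{Polymers through a site.}
Fix \(j\).
The choice of \(N\) gives \(8L|J_j|\le\theta\).
In particular, \(4\int_{J_j}\|\Phi_u(Z)\|\,\dd u\le\frac12\theta\E^{-3\theta}\le1\) for each \(Z\).
Since \(\E^y-1\le2y\) on \([0,1]\), we have \(g_j(Z)\le8\int_{J_j}\|\Phi_u(Z)\|\,\dd u\).
The weights \(z_j(Z):=\E^{2\theta|Z|}(1+\diam Z)^ag_j(Z)\) thus satisfy
\[
 \sum_{Z\ni x}\E^{\theta|Z|}z_j(Z)\le8L|J_j|\le\theta,\qquad x\in\Gamma.
\]
A connected set \(\pi\) of supports with \(x\in\su\pi\) is \(0\)-attached to \(\{x\}\), and \eqref{eq:diameter} gives \(\diam\su\pi\le\prod_{Z\in\pi}(1+\diam Z)\).
Lemma~\ref{lem:tree}, with the supports themselves as objects and \(\lambda=0\), yields
\[
 \sum_{\substack{\pi\text{ connected}\\ x\in\su\pi}}\E^{2\theta|\su\pi|}(\diam\su\pi)^a\prod_{Z\in\pi}g_j(Z)
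 \le\sum_{\substack{\pi\text{ connected}\\ x\in\su\pi}}\ \prod_{Z\in\pi}z_j(Z)\le\E^\theta.
\]
Sum this over the \(N\) values of \(j\) and over the sites of a ball of radius \(\beta\ell\).
By \eqref{eq:balance},
\begin{equation}
 \sup_{x\in\Gamma}\ \sum_{P:\,\dist(x,\su P)\le\beta\ell}\E^{\theta|\su P|}z(P)\le VN(3/R)^a\,\E^\theta=\frac\theta2.
 \label{eq:small}
\end{equation}

\step{One input term.}
Every \(h\in\cH(X)\) is \(\beta\ell\)-attached to \(X\).
By \eqref{eq:small}, Lemma~\ref{lem:tree} applies to the polymers with \(\lambda=\beta\ell\).
It gives \(\sum_{h\in\cH(X)}\prod_{P\in h}z(P)\le\E^{\theta|X|}\), and \eqref{eq:sum-total} follows from \eqref{eq:factorized}.

\step{All input terms.}
We may assume \(0<\|\Psi\|^{\#}_{p;2\theta}<\infty\).
Add to the polymers one new object \(P_X\) for each support \(X\), with support \(X\) and weight
\[
 z(P_X):=\mu\,\E^{\theta|X|}(1+\diam X)^p\|\Psi(X)\|,
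 \qquad \mu:=\frac{\theta}{2V\|\Psi\|^{\#}_{p;2\theta}}.
\]
The new objects add at most \(\theta/2\) to the sum in \eqref{eq:small}, so Lemma~\ref{lem:tree} applies to the enlarged collection.
For each pair \((X,h)\) in \eqref{eq:sum-site}, the set \(h\cup\{P_X\}\) is \(\beta\ell\)-attached to \(\{x\}\), and it determines the pair.
By \eqref{eq:factorized}, the left-hand side of \eqref{eq:sum-site} is therefore at most \(\ell^p\mu^{-1}\E^\theta=K\ell^pV\|\Psi\|^{\#}_{p;2\theta}\).
\end{proof}

This also gives the infinite-volume limit.
By Proposition~\ref{prop:expansion}, the maps \(\cR^\Omega_{X,h}\) have a common value \(\cR_{X,h}\) for all \(\Omega\supseteq X_h^{(\ell)}\).
For \(A\in\A_X\), it follows that
\[
 \Bigl\|\tau^\Omega_{s,t}(A)-\sum_{h\in\cH(X)}\cR_{X,h}(A)\Bigr\|
 \le2\|A\|\sum_{h\in\cH(X):\,X_h^{(\ell)}\not\subseteq\Omega}g(h).
\]
Since \(\sum_hg(h)<\infty\) by \eqref{eq:sum-total}, the right-hand side tends to zero as \(\Omega\nearrow\Gamma\).
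Hence
\begin{equation}
 \tau^\Phi_{s,t}(A)=\lim_{\Omega\nearrow\Gamma}\tau^\Omega_{s,t}(A)=\sum_{h\in\cH(X)}\cR_{X,h}(A),\qquad|t-s|\le T.
 \label{eq:limit}
\end{equation}
Here \(T\) is arbitrary, and the limit extends to all of \(\A\) by density and isometry.

\subsection{Coefficients on a fixed cell partition}

For the rest of this section, assume the hypotheses of Theorem~\ref{thm:main} and use the scales \eqref{eq:scales} with
\[
 \theta:=2(\Dcell+1)=\kappa_0/3,\qquad \beta:=1+\Ccell.
\]

\begin{proposition}
\label{prop:fixed}
Let \(T\ge1\), and choose any partition from Hypothesis~\ref{hyp:cells} at scale \(\ell=\ell(T)\).
Let \(s,t\in I\) with \(|t-s|\le T\), let \(0\le p\le a\), and put \(w(Y):=\E^{|Y|/V}(1+\diam Y)^p\).
For \(A\in\A_X\), the coefficients \eqref{eq:mobius} sum to \(\tau^\Phi_{s,t}(A)\), and
\begin{equation}
 \sum_Yw(Y)\,\|(\cT^{\Phi,T}_{s,t;X}A)(Y)\|\le(3\beta\ell)^p\,\E^{2\theta|X|}(1+\diam X)^p\|A\|.
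 \label{eq:fixed-total}
\end{equation}
For every interaction \(\Psi\) and every \(x\in\Gamma\),
\begin{equation}
 \sum_{Y\ni x}w(Y)\sum_{\varnothing\ne X\subseteq Y}\|(\cT^{\Phi,T}_{s,t;X}\Psi(X))(Y)\|\le K(3\beta\ell)^p\,V\,\|\Psi\|^{\#}_{p;2\theta}.
 \label{eq:fixed-site}
\end{equation}
\end{proposition}

\begin{proof}
Inserting \eqref{eq:expansion} into \eqref{eq:mobius} gives
\[
 (\cT^{\Phi,T}_{s,t;X}A)(Q(S))=\sum_{h\in\cH(X)}A_h(S),
 \qquad
 A_h(S):=\sum_{S_0(X)\subseteq U\subseteq S}(-1)^{|S\setminus U|}\,\cR^{Q(U)}_{X,h}(A),
\]
with \(\|A_h(S)\|\le2^{|S|}g(h)\|A\|\).
Put \(S_h:=S_0(X_h^{(\ell)})\supseteq S_0(X)\).
If \(S\) contains an index \(b\notin S_h\), then adding \(b\) to \(U\) does not change \(\cR^{Q(U)}_{X,h}\), and the terms of \(A_h(S)\) cancel in pairs.
Thus \(A_h(S)=0\) unless \(S\subseteq S_h\).

Every cell indexed by \(S_h\) is within distance \(\ell\) of a site of \(X_h\), and hence of the cell containing that site.
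Hypothesis~\ref{hyp:cells} therefore gives
\begin{equation}
 |S_h|\le(\Dcell+1)|X_h|,\qquad Q(S_h)\subseteq X_h^{(\beta\ell)}.
 \label{eq:cells}
\end{equation}
Each cell lies in a ball of radius \(\beta\ell\), so \(|Q(S)|\le V|S|\).
For \(S\subseteq S_h\), we also have
\[
 1+\diam Q(S)\le1+2\beta\ell+\diam X_h\le3\beta(\ell+\diam X_h).
\]
Finally, \(1+2\E<\E^2\) implies \(\sum_{S\subseteq S_h}(2\E)^{|S|}=(1+2\E)^{|S_h|}\le\E^{\theta|X_h|}\).
Together these bounds give
\[
 \sum_Sw(Q(S))\,\|A_h(S)\|\le(3\beta)^p\,M_p(X,h)\,\|A\|.
\]
Summing over \(h\) with \eqref{eq:sum-total} proves \eqref{eq:fixed-total}.
If \(x\in Q(S)\) and \(A_h(S)\ne0\), then \(\dist(x,X_h)\le\beta\ell\) by \eqref{eq:cells}.
Taking \(A=\Psi(X)\) and summing over \((X,h)\) with \eqref{eq:sum-site} therefore proves \eqref{eq:fixed-site}.

For finite \(S'\supseteq S_0(X)\), M\"obius inversion shows that the coefficients \eqref{eq:mobius} with \(S\subseteq S'\) add up to \(\tau^{Q(S')}_{s,t}(A)\).
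Let \(S'\nearrow\cB_\ell\).
By \eqref{eq:fixed-total} and \eqref{eq:limit}, the full series converges absolutely to \(\tau^\Phi_{s,t}(A)\).
\end{proof}

\subsection{Proof of the propagation theorem}
\label{subsec:main-proof}

It remains to average over the dyadic horizons.
This last step is the same as in \cite[Section~4.3]{Teufel26}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take \(\ell(T_n)\) from \eqref{eq:scales}, with any partitions at these scales and any cutoff \(\chi\) as in Definition~\ref{def:representatives}.
The coefficients \eqref{eq:mobius} are finite signed sums of finite-volume evolutions, and the sum over \(n\) in \eqref{eq:glue} is locally finite with smooth real weights.
This gives the assertions on linearity, adjoints, parity, supports, and continuity.

\step{Weighted bounds.}
If \(\chi_n(t-s)\ne0\), then \(|t-s|\le T_n\le4(1+|t-s|)\).
Since \(N\le(1+8L/\theta)T\) in \eqref{eq:scales}, these horizons satisfy
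\[
 \ell(T_n)\le\ell_*(1+|t-s|)^{1+\gamma},\qquad V(T_n)\le V_*(1+|t-s|)^{(1+\gamma)\dvol},
\]
where \(\ell_*:=R_*(4+32L/\theta)^{1+\gamma}\) and \(V_*:=C_\Gamma(2\beta\ell_*)^{\dvol}\ge1\).
Choose
\begin{equation}
 c_*:=1/V_*,\qquad C_p:=K(3\beta\ell_*)^p\,V_*.
 \label{eq:constants}
\end{equation}
Then \(\rho(s,t)\le1/V(T_n)\) whenever \(\chi_n(t-s)\ne0\).
Apply Proposition~\ref{prop:fixed} at these horizons, multiply by \(\chi_n(t-s)\), and sum over \(n\).
Since \(\sum_n\chi_n=1\) and \(2\theta\le\kappa_0\), we obtain \eqref{eq:representation}, \eqref{eq:total}, and \eqref{eq:exponential}.
The last bound contains \eqref{eq:polynomial} for \(k=0\).
For \(k>0\), use in addition
\[
 |Y|^k\E^{-\rho(s,t)|Y|}\le\Bigl(\frac{k}{\E\rho(s,t)}\Bigr)^k=\Bigl(\frac{k}{\E c_*}\Bigr)^k(1+|t-s|)^{m_{p,k}-m_{p,0}}.
\]
The triangle inequality in \eqref{eq:glue} gives the bounds on the norms of \(\cT^\Phi_{s,t}\Psi\).

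\step{The identities in (iii).}
Put \(G_{X,Y}:=(\cT^\Phi_{s,t;X}\Psi(X))(Y)\in\A_Y^+\), and let \(B\in\A_F\) with \(F\) finite.
By \eqref{eq:commute} and \eqref{eq:exponential} at \(p=0\),
\[
 \sum_{X,Y}\|[G_{X,Y},B]\|\le2\|B\|\sum_{x\in F}\sum_{Y\ni x}\sum_X\|G_{X,Y}\|<\infty.
\]
Summing \([G_{X,Y},B]\) in the two possible orders and using \eqref{eq:representation} gives the first identity, with absolute convergence.
If \(\sum_X\E^{\kappa_0|X|}\|\Psi(X)\|<\infty\), then \(\sum_{X,Y}\|G_{X,Y}\|<\infty\) by \eqref{eq:total} at \(p=0\).
The second identity follows in the same way.

The scales and constants depend on \(\Phi\) only through \(L\), and they do not depend on \(\Psi\).
Deleting terms does not increase any of the norms \eqref{eq:norms}, which proves the final assertion.
\end{proof}

\section{Extensions of the propagation bounds}
\label{sec:extensions}

Hypothesis~\ref{hyp:cells} and the size of \(\kappa_0\) were needed only to estimate the alternating sums in Proposition~\ref{prop:fixed}.
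Both become unnecessary if each term of \eqref{eq:limit} is assigned to its own support.

\begin{proof}[Proof of Theorem~\ref{thm:no-cells}]
Use the scales \eqref{eq:scales} with \(\theta:=\kappa_0/3\) and \(\beta:=1\).
For \(A\in\A_X\) and \(s,t\in I\), define
\begin{equation}
 (\cT^{\Phi,T}_{s,t;X}A)(Y):=\sum_{h\in\cH(X):\,X_h^{(\ell)}=Y}\cR_{X,h}(A)\in\A_Y.
 \label{eq:no-cell-coefficients}
\end{equation}
The index set is finite, does not depend on \(s,t\), and is empty unless \(X\subseteq Y\).
By \eqref{eq:echo} and the proof of Proposition~\ref{prop:expansion}, each \(\cR_{X,h}\) is a finite signed sum of compositions of dynamics \(\tau^\eta\) between the times \(t_j\).
The coefficients are therefore linear in \(A\), commute with adjoints and parity, and are continuous in \((s,t)\).

Let \(|t-s|\le T\).
By \eqref{eq:limit}, the coefficients sum to \(\tau^\Phi_{s,t}(A)\).
The set \(Y=X_h^{(\ell)}\) satisfies
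\[
 |Y|\le V|X_h|,\qquad 1+\diam Y\le3(\ell+\diam X_h),
\]
and it contains \(x\) exactly when \(\dist(x,X_h)\le\ell\).
Since \(\|\cR_{X,h}\|\le g(h)\), Proposition~\ref{prop:sums} gives \eqref{eq:fixed-total} and \eqref{eq:fixed-site} with \(w(Y)=\E^{\theta|Y|/V}(1+\diam Y)^p\).
These are all the properties of the fixed-horizon coefficients used in Subsection~\ref{subsec:main-proof}.
That argument now applies with \(c_*:=\theta/V_*\) in \eqref{eq:constants}.
\end{proof}

\begin{remark}[Spin systems]
For a quantum spin system with finite-dimensional site algebras, \eqref{eq:commute} holds for all observables.
Both theorems and their proofs apply with the parity conditions omitted, and the constants do not involve the local dimensions.
\end{remark}

\end{document}
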